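\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\gp}[1]{\langle#1\rangle}
\newcommand{\nor}{\trianglelefteq}

\title{A short proof of the correspondence between strong isotypies and
$p$-permutation equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

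\begin{document}

\maketitle

\begin{abstract}
McHugh proved that the $p$-permutation equivalences between two blocks of finite
group algebras correspond bijectively to strong isotypies, and that every strong
isotypy restricts to an isotypy. We give a short proof of both statements from
classical facts about Brauer pairs, characters and trivial source modules. We
assume neither Boltje and Carman's description of the trivial source ring nor
Boltje and Perepelitsky's structure theory of $p$-permutation equivalences.
\end{abstract}

\section{Introduction}

Brou\'e's abelian defect group conjecture \cite{Br90} predicts an equivalence
between a block with abelian defect groups and its Brauer correspondent. One can
ask for a splendid Rickard equivalence \cite{Ri}, for a $p$-permutation
equivalence \cite{BX,BP}, or for an isotypy. Each of these yields the next, and
the last step loses information: isotypic blocks need not be $p$-permutation
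equivalent \cite{Mc25}. In \cite{Mc23} McHugh determined the character theoretic
data from which a $p$-permutation equivalence can be recovered. His \textit{strong
isotypies} (Definition \ref{def:strong}) consist of virtual characters of the
stabilizers of Brauer pairs, whereas an isotypy involves only centralizers. He
proved that strong isotypies are in bijection with the $p$-permutation
equivalences having a prescribed maximal Brauer pair \cite[Theorem 8.8]{Mc23}, and
that they restrict to isotypies \cite[Theorem 9.2]{Mc23}.

The purpose of this note is to give a simpler proof of these two results, which
appear below as Theorems \ref{thm:main} and \ref{thm:isotypy} with no change in
hypotheses or conclusions. The proof in \cite{Mc23}, the only one known to us, has
two substantial inputs. The first is Boltje and Carman's description of the trivial
source ring by coherent character tuples \cite[Theorem A]{BC}, which is transferred
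in stages to Brauer pairs, to fusion systems, and to bimodules. The second is the
theory of Boltje and Perepelitsky: the conjugacy of the maximal Brauer pairs of an
equivalence, the local equivalences, and a character theoretic criterion
\cite[10.11, 11.2, 11.8, 11.9, 12.2, 12.3]{BP}. We replace all of this by three
direct arguments.
\begin{itemize}
\item[(i)] The coherence condition forces a top nonzero entry of a coherent tuple
to be a virtual projective character. That entry is therefore afforded by a
virtual trivial source module, which can be subtracted
(Theorem \ref{thm:coherence}).
\item[(ii)] A count of fixed points expresses the local characters of
$\gamma\otimes_H\gamma^\circ$ through those of $\gamma$
(Proposition \ref{prop:tensor}). This one formula serves both directions of the
bijection.
\item[(iii)] If $\gamma$ is an equivalence, the formula fixes a weighted sum of
norms of local characters. One term exhausts the sum, so the others vanish
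(Proposition \ref{prop:support}).
\end{itemize}

Several of our intermediate statements are known, although we prove all of them.
Theorem \ref{thm:coherence} is a form of \cite[Theorem 6.5]{Mc23}, and hence of
Boltje and Carman's theorem. Its proof uses the familiar triangularity of the
Brauer construction \cite{Br85}, which serves in \cite[Theorem 7.1]{Mc23} to
control vertices and is used here to prove existence as well. Proposition
\ref{prop:tensor} is a character version of the tensor product formulas of
\cite[Section 3]{BD} and \cite[Section 7]{BP}; see also \cite[Section 2]{BY}. The
conclusions of Proposition \ref{prop:support} are in \cite[Sections 10, 11]{BP},
and the first step of its proof, orthogonality followed by the integrality of an
idempotent, goes back to \cite{Br90} and \cite{BP}. Lemma \ref{lem:epsilon}, needed
only to unpack the definition of a strong isotypy, is \cite[Lemma 2.10(b)]{Mc23}
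with essentially the same proof, and the use of saturation in Lemma
\ref{lem:fusion} follows the proof of \cite[Lemma 8.7]{Mc23}. We do not revisit the
further commutative diagrams of \cite[Section 10]{Mc23}. Numbered references to
\cite{BP} and \cite{Mc23} are to the arXiv versions.

We fix a prime $p$ and a $p$-modular system $(\K,\OO,F)$ that is large enough for
all groups that occur. Groups are finite and modules are finitely generated. We
write $c_g(x)={}^gx=gxg^{-1}$, and $X_{p'}$ for the set of $p'$-elements of a group
$X$. Central idempotents of $\OO X$ are identified with their images in $FX$. If
$b$ is such an idempotent and $R\nor X$, then $R_\K(X/R,b)$ denotes the $\Z$-span of
the irreducible characters of $\K Xb$ with $R$ in their kernel. Class functions are
extended linearly to the group algebra. \textit{A class function on a subgroup is
given the value $0$ outside that subgroup.}

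Bimodules for groups $G$ and $H$ are regarded as $G\times H$-modules through
$(g,h)m=gmh^{-1}$, and $\ast$ is the linear extension of $g\mapsto g^{-1}$. The
projections of $G\times H$ are $p_1$ and $p_2$. Conjugation by $G$ or by $H$ means
conjugation by $G\times1$ or by $1\times H$. A subgroup of $G\times H$ is
\textit{twisted diagonal} if it has the form
$\Delta(P,\psi,Q)=\{(\psi(y),y)\mid y\in Q\}$ for an isomorphism $\psi:Q\to P$. We
put $\Delta(P)=\Delta(P,\mathrm{id},P)$.

\section{Brauer pairs and fusion systems}

The facts recalled in this section can be found in \cite{AB} and
\cite[Parts I and IV]{AKO}.

\subsection{Brauer pairs}

A \textit{Brauer pair} $\omega=(R,b)$ of a group $\Gamma$ consists of a $p$-subgroup
$R$ and a block idempotent $b$ of $\OO C_\Gamma(R)$. Its stabilizer in $\Gamma$ is
denoted $N(\omega)$. One writes $\omega\nor(R',b')$ if $R\leq R'\leq N(\omega)$ and
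$\br_{R'}(b)b'=b'$, where $\br_{R'}$ is the Brauer homomorphism. The transitive
closure of $\nor$ is denoted $\leq$. Given $(R',b')$ and $R\leq R'$, there is exactly
one pair $(R,b)\leq(R',b')$, and the inclusion is normal if $R\nor R'$. A pair
$\omega$ \textit{belongs} to the block $\OO\Gamma a$ if $(1,a)\leq\omega$. The maximal
pairs belonging to a block are conjugate.

\begin{lemma}\label{lem:epsilon}
Let $(R,b)\nor(S,\tilde b)$, let $N$ be the stabilizer of $(R,b)$, let $u\in S$, and
let $(R\gp{u},b')\leq(S,\tilde b)$. Then $(S,\tilde b)$ is a Brauer pair of $N$, and
the block idempotent $\epsilon$ of $\OO C_N(u)$ with
$(\gp{u},\epsilon)\leq(S,\tilde b)$ in $N$ is the sum of the $C_N(u)$-conjugates of
$b'$.
\end{lemma}

\begin{proof}
If $R\leq U\leq N$ then $C_N(U)=C_\Gamma(U)$, so on such subgroups $N$ and $\Gamma$
have the same Brauer pairs and the same inclusions. Hence
$(\gp{u},\epsilon)\leq(R\gp{u},b')$ in $N$.

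Let $U$ be any $p$-subgroup of $N$. A block idempotent is supported on
$p'$-elements that centralize every normal $p$-subgroup \cite[Chapters 3, 4]{Na}. So
a block idempotent of $\OO C_N(U)$ is supported on $p'$-elements centralizing $U$
and $C_R(U)$. By Thompson's $A\times B$ lemma \cite[Theorem 5.3.4]{Go} such elements
centralize $R$, and the idempotent lies in $\OO C_\Gamma(RU)$.

Now join $(\gp{u},\epsilon)$ to $(R\gp{u},b')$ by a chain of normal inclusions of
pairs $(U_i,\epsilon_i)$ of $N$. Every $\epsilon_i$ lies in $\OO C_\Gamma(R\gp{u})$, so
$\br_{U_{i+1}}(\epsilon_i)=\epsilon_i$ and $\epsilon_i\epsilon_{i+1}=\epsilon_{i+1}$.
Thus $\epsilon b'=b'$. It follows that $\epsilon$ is a $C_N(u)$-stable sum of block
idempotents of the normal subgroup $C_\Gamma(R\gp{u})$, among them $b'$. Being
primitive, it is a single orbit sum.
\end{proof}

If $R\leq G\times H$ then $C_{G\times H}(R)=C_G(p_1R)\times C_H(p_2R)$. So a Brauer
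pair of $G\times H$ has the form $\omega=(R,e\otimes f^\ast)$, where
$\pi_1\omega=(p_1R,e)$ and $\pi_2\omega=(p_2R,f)$ are Brauer pairs of $G$ and $H$.
Since $\br_R=\br_{p_1R}\otimes\br_{p_2R}$ on the idempotents concerned, $\pi_1$ and
$\pi_2$ preserve inclusions. By the uniqueness of subpairs, $\omega\leq\omega'$ holds
if and only if the underlying subgroups are included and
$\pi_i\omega\leq\pi_i\omega'$ for $i=1,2$. In particular, for blocks $A$ of $\OO G$
and $B$ of $\OO H$, the pair $\omega$ belongs to $A\otimes B^\ast$ if and only if
$\pi_1\omega$ belongs to $A$ and $\pi_2\omega$ belongs to $B$.

\subsection{Fusion systems}

Let $(D,e_D)$ be a maximal Brauer pair of a block of $\OO G$, with subpairs
$(P,e_P)$. The morphisms $P\to D$ of the associated fusion system are the maps $c_g$
with ${}^g(P,e_P)\leq(D,e_D)$. This fusion system is saturated \cite[IV.3]{AKO}, and
we use two consequences of saturation \cite[I.2]{AKO}.
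\begin{itemize}
\item[(F1)] For each $P\leq D$, some morphism $N_D(P)\to D$ maps $P$ onto a fully
normalized subgroup.
\item[(F2)] An isomorphism $\alpha:P_1\to P$ of the fusion system, with $P$ fully
normalized, extends to a morphism on the group of all $u\in N_D(P_1)$ for which
$\alpha c_u\alpha^{-1}$ is induced by an element of $N_D(P)$.
\end{itemize}

\section{Trivial source modules}

We need the following standard results. For (T1)--(T3) see \cite{Br85}, for (T4) see
\cite[Theorem 36]{Se}, and (T5) is Brauer's second main theorem
\cite[Chapter 5]{Na}.
\begin{itemize}
\item[(T1)] Trivial source modules are the direct summands of permutation modules,
and an indecomposable one with vertex $R$ is a summand of the permutation module on
$\Gamma/R$. Reduction from $\OO$ to $F$ is a bijection on their isomorphism classes.
\end{itemize}
Accordingly we write $T(\Gamma)$ for the Grothendieck group of trivial source
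modules over either ring. The \textit{character} of a trivial source $F\Gamma$-module
is the ordinary character of its lift. The \textit{constituents} of
$\gamma\in T(\Gamma)$ are the indecomposable modules with nonzero coefficient in
$\gamma$.
\begin{itemize}
\item[(T2)] The Brauer construction $M(R)=M^R/\sum_{S<R}\tr_S^R(M^S)$ of a trivial
source $F\Gamma$-module is a trivial source $F[N_\Gamma(R)/R]$-module, and
$(FU)(R)=F[U^R]$ for a $\Gamma$-set $U$. The construction commutes with tensor
products, duals and inflation, and $M(R)(S)\cong M(RS)$ for every $p$-subgroup $S$ of
$N_\Gamma(R)$, all by natural isomorphisms. An element $a\in(F\Gamma)^R$ acts on $M(R)$
as $\br_R(a)$.
\item[(T3)] If $M$ is indecomposable, then $M(S)\neq0$ exactly when $S$ lies in a
vertex of $M$. The map $M\mapsto M(R)$ is a bijection from the indecomposable trivial
source modules with vertex $R$ to the projective indecomposable
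$F[N_\Gamma(R)/R]$-modules, up to isomorphism.
\item[(T4)] The characters of the projective indecomposable $\OO\Gamma$-modules form
a $\Z$-basis of the group of virtual characters that vanish outside $\Gamma_{p'}$.
\item[(T5)] Let $b$ be a central idempotent of $\OO\Gamma$, let
$\chi\in R_\K(\Gamma,b)$, let $u$ be a $p$-element, and let $s\in C_\Gamma(u)_{p'}$.
Then $\chi(us)=\chi(usb_u)$, where $b_u$ is the central idempotent of
$\OO C_\Gamma(u)$ that lifts $\br_{\gp{u}}(b)$.
\end{itemize}

For a Brauer pair $\omega=(R,b)$, let $M(\omega)$ be the $FN(\omega)$-module $bM(R)$.
Extending additively, each $\gamma\in T(\Gamma)$ gives an element
$\gamma(\omega)\in T(N(\omega))$, whose character we denote by
\[
\chi_{\gamma,\omega}\in R_\K(N(\omega)/R,b).
\]
A \textit{$\gamma$-Brauer pair} is a pair $\omega$ with $\gamma(\omega)\neq0$. By (T2),
$\gamma(\omega)$ depends only on the component of $\gamma$ in the block to which
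$\omega$ belongs.

The next lemma inserts block idempotents into the classical formula for the
character values of a trivial source module.

\begin{lemma}\label{lem:values}
Let $\gamma\in T(\Gamma)$, let $\omega=(R,b)$, let $u\in N(\omega)$ be a $p$-element,
and let $s\in C_{N(\omega)}(u)_{p'}$. For every Brauer pair $\omega'=(R\gp{u},b')$,
\[
\chi_{\gamma,\omega}(usb')=
\begin{cases}
\chi_{\gamma,\omega'}(s)&\text{if }\omega\leq\omega',\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
We may take $\gamma=[M]$. If $s$ does not fix $b'$, then $b'usb'=0$ and
$s\notin N(\omega')$, so both sides are $0$. If $s$ fixes $b'$, then $V=b'M(\omega)$ is
a trivial source module for $\gp{u}\times\gp{s}$, and the left side is its character
value at $us$. The indecomposable trivial source modules of this group are the
modules $F[\gp{u}/U]\otimes\lambda$ with $\lambda$ a linear character of $\gp{s}$. For
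each of them, and hence for $V$, the character value at $us$ equals the value at $s$
of the Brauer construction at $\gp{u}$. By (T2),
\[
V(\gp{u})\cong b'\br_{R\gp{u}}(b)M(R\gp{u}),
\]
which is $M(\omega')$ if $\omega\leq\omega'$ and is $0$ otherwise.
\end{proof}

\section{Coherence conditions}

A \textit{tuple} for $\Gamma$ will mean a family $\chi_\omega\in R_\K(N(\omega)/R,b)$,
indexed by all Brauer pairs $\omega=(R,b)$, such that
${}^x\chi_\omega=\chi_{{}^x\omega}$ for all $x\in\Gamma$. A \textit{link} is a triple
$(\omega,u,\omega')$ with $\omega=(R,b)\nor\omega'=(R\gp{u},b')$. To a link we attach
\[
Z=C_{N(\omega)}(u),\qquad Z'=Z\cap N(\omega'),\qquad\epsilon=\tr_{Z'}^Z(b').
\]

\begin{definition}
A tuple is \textit{coherent} if every link satisfies
\begin{equation}\label{C}\tag{C}
\chi_\omega(us\epsilon)=\bigl(\Ind_{Z'}^Z\Res_{Z'}^{N(\omega')}\chi_{\omega'}\bigr)(s)
\qquad\text{for all }s\in Z_{p'}.
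\end{equation}
\end{definition}

\begin{theorem}\label{thm:coherence}
The map $\gamma\mapsto(\chi_{\gamma,\omega})_\omega$ is an isomorphism from $T(\Gamma)$
onto the group of coherent tuples. Moreover, if $R$ is maximal among the vertices of
the constituents of $\gamma$, then $\chi_{\gamma,(R,b)}\neq0$ for some $b$.
\end{theorem}

\begin{proof}
The tuple of $\gamma$ is coherent, because Lemma \ref{lem:values} gives
\[
\chi_{\gamma,\omega}(us\epsilon)
=\sum_{z\in[Z/Z']}\chi_{\gamma,\omega}(u\cdot z^{-1}sz\cdot b')
=\sum_{z\in[Z/Z']}\chi_{\gamma,\omega'}(z^{-1}sz).
\]

Let $R$ be as in the last assertion. By (T3), $\gamma(R)$ is a nontrivial combination
of distinct projective indecomposable $F[N_\Gamma(R)/R]$-modules, so its character is
nonzero by (T4). Since $N_\Gamma(R)$ permutes the summands of
$M(R)=\bigoplus_bbM(R)$, that character is $\sum_b\chi_{\gamma,(R,b)}$. This proves the
last assertion, and with it injectivity.

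Now let $(\chi_\omega)$ be a nonzero coherent tuple. Choose $\omega=(R,b)$ with
$\chi_\omega\neq0$ and $|R|$ as large as possible, and put $N=N(\omega)$. Let $u\in N$
be a $p$-element outside $R$ and let $s\in C_N(u)_{p'}$. The idempotent
$\br_{\gp{u}}(b)=\br_{R\gp{u}}(b)$ is the sum of the $b'$ with
$\omega\nor(R\gp{u},b')$. Grouping these into $C_N(u)$-orbits and applying (T5) to
$N$, we find that $\chi_\omega(us)$ is a sum of terms $\chi_\omega(us\epsilon)$ attached
to links $(\omega,u,\omega')$. Each term is $0$ by \eqref{C} and the choice of $R$.
Hence $\chi_\omega$ vanishes outside $(N/R)_{p'}$. By (T4) it is an integral
combination of characters of projective $F[N/R]$-modules $V$, and we may assume that
$bV=V$.

For each such $V$, (T3) provides a direct sum $M$ of indecomposable trivial source
modules with vertex $R$ such that $M(R)\cong\Ind_N^{N_\Gamma(R)}V$. Then
$M(\omega)\cong V$, and $M(\omega_1)=0$ for every pair $\omega_1=(R_1,b_1)$ with
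$|R_1|\geq|R|$ that is not conjugate to $\omega$. Subtracting the tuples of these
modules, with the appropriate coefficients, gives a coherent tuple that vanishes at
the conjugates of $\omega$ and is unchanged at all such $\omega_1$. After finitely many
steps we reach $0$, which proves surjectivity.
\end{proof}

\section{Trivial source bimodules with twisted diagonal vertices}

Let $A$ be a block of $\OO G$ and $B$ a block of $\OO H$. The subgroup
$T^\Delta(A,B)$ of $T(G\times H)$ is spanned by the indecomposable trivial source
$(A,B)$-bimodules with twisted diagonal vertices. An element
$\gamma\in T^\Delta(A,B)$, with dual $\gamma^\circ\in T^\Delta(B,A)$, is a
\textit{$p$-permutation equivalence} if
\[
\gamma\otimes_H\gamma^\circ=[A]\qquad\text{and}\qquad\gamma^\circ\otimes_G\gamma=[B].
\]

In this section we fix an arbitrary $\gamma\in T^\Delta(A,B)$ and write
$\chi_\omega=\chi_{\gamma,\omega}$. By (T3), $\chi_\omega=0$ unless $\omega$ is twisted
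diagonal, that is, of the form $(\Delta(P,\psi,Q),e\otimes f^\ast)$. The character of
$\gamma^\circ$ at the pair $(\Delta(Q,\psi^{-1},P),f\otimes e^\ast)$ is
$\chi_\omega^\circ:(h,g)\mapsto\chi_\omega(g^{-1},h^{-1})$, so each statement below has a
mirror image with $G$ and $H$ exchanged.

Let $\omega=(\Delta(P,\psi,Q),e\otimes f^\ast)$ and $Y=N(\omega)$. Then
$Y\cap G=C_G(P)$ and $Y\cap H=C_H(Q)$. The \textit{extended tensor product}
\cite[Section 6]{BP} of a $\K Y$-module $V$ with the dual of another one, $V'$, is
$V\otimes_{\K C_H(Q)}V'^\circ$. Here $(g,g')$ acts as $(g,h)\otimes(g',h)$ for any $h$
with $(g,h),(g',h)\in Y$. Averaging over the admissible $h$ gives its character. Thus,
for a virtual character $\chi$ of $Y$,
\begin{equation}\label{eq:ext}
(\chi\otimes_H\chi^\circ)(g,g')=\frac{1}{|C_H(Q)|}\sum_{h\in H}
\chi(g,h)\chi(g'^{-1},h^{-1}).
\end{equation}

Let $\mu_\omega$ be the restriction of $\chi_\omega$ to $C_G(P)\times C_H(Q)$. The
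restriction of $\chi_\omega\otimes_H\chi_\omega^\circ$ to $C_G(P)\times C_G(P)$ is the
ordinary tensor product $\mu_\omega\otimes_{C_H(Q)}\mu_\omega^\circ$. Recall that a
virtual character $\mu$ of a group $C\times C'$ is \textit{perfect} if
$\mu(g,h)\in|C_C(g)|\OO\cap|C_{C'}(h)|\OO$ for all $g$ and $h$, and $\mu(g,h)=0$
whenever exactly one of $g$, $h$ is a $p'$-element. The character of an
$(\OO C,\OO C')$-bimodule that is projective on each side is perfect
\cite[Proposition 1.2]{Br90}. By (T1), each constituent $M$ of $\gamma$ is a summand of
the permutation module on a set $U$ on which $G$ and $H$ each act freely. The lift of
$M(\omega)$ is a summand of $\OO[U^{\Delta(P,\psi,Q)}]$, so it is projective over
$\OO C_G(P)$ and over $\OO C_H(Q)$. This property passes to duals and tensor
products. Therefore
\begin{equation}\label{eq:perfect}
\mu_\omega\text{ and }\mu_\omega\otimes_{C_H(Q)}\mu_\omega^\circ\text{ are perfect.}
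\end{equation}

For a Brauer pair $(P,e)$ of $G$, put $\delta(P,e)=(\Delta(P),e\otimes e^\ast)$. A
subgroup of $G\times G$ fixes a point of $G$ only if it is conjugate to some
$\Delta(P)$, and $(FG)(\Delta(P))=FC_G(P)$. So the tuple of $[A]$ vanishes except at the
conjugates of the pairs $\delta(P,e)$ with $(P,e)$ belonging to $A$, and at
$\delta(P,e)$ it is the character $[\K C_G(P)e]$.

For twisted diagonal pairs $\omega=(\Delta(P,\psi,Q),e\otimes f^\ast)$ and
$\omega'=(\Delta(P',\psi',Q),e'\otimes f^\ast)$ with $\pi_2\omega=\pi_2\omega'$, define a
Brauer pair of $G\times G$ by
\[
[\omega,\omega']=(\Delta(P,\psi\psi'^{-1},P'),e\otimes e'^\ast).
\]

\begin{proposition}\label{prop:tensor}
For every Brauer pair $\eta$ of $G\times G$ and every $(g,g')\in N(\eta)$,
\begin{equation}\label{eq:tensor}
\chi_{\gamma\otimes_H\gamma^\circ,\eta}(g,g')=\frac{1}{|H|}
\sum_{[\omega,\omega']=\eta}\ \sum_{h\in H}
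\chi_\omega(g,h)\chi_{\omega'}(g'^{-1},h^{-1}).
\end{equation}
In particular, if $\omega_1,\ldots,\omega_n$ represent the $H$-orbits of twisted
diagonal pairs $\omega$ with $\pi_1\omega=(P,e)$, then
\begin{equation}\label{eq:diagonal}
\chi_{\gamma\otimes_H\gamma^\circ,\delta(P,e)}
=\sum_{i=1}^n\chi_{\omega_i}\otimes_H\chi_{\omega_i}^\circ.
\end{equation}
\end{proposition}

\begin{proof}
By bilinearity we may replace the two copies of $\gamma$ by trivial source
$F[G\times H]$-modules $M$ and $M'$ with twisted diagonal vertices. Let $\vee$ denote
the contragredient, and let $(g,h,g')$ act on $W=M\otimes_FM'^\vee$ as
$(g,h)\otimes(g',h)$. Then $M\otimes_{FH}M'^\circ$ is the module $W_H$ of
$H$-coinvariants.

Write $\eta=(X,e\otimes e'^\ast)$. Each homomorphism $\lambda:X\to H$ has a graph
$X_\lambda\leq G\times H\times G$, and $N_{G\times G}(X)\times H$ permutes these graphs.
The map $W\to W_H$ takes $X_\lambda$-fixed points to $X$-fixed points and respects
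relative traces. So it induces an $N_{G\times G}(X)$-homomorphism
\begin{equation}\label{eq:map}
\Bigl(\bigoplus_{\lambda\in\Hom(X,H)}W(X_\lambda)\Bigr)_H\longrightarrow W_H(X),
\end{equation}
natural in $W$. Suppose that $W=FU$ for a set $U$ on which $H$ acts freely. A point of
$U$ has an $X$-stable $H$-orbit exactly when it is fixed by some $X_\lambda$, and
$\lambda$ is then unique. So \eqref{eq:map} is bijective in this case. By (T1) our $W$
is a summand of such a module, so \eqref{eq:map} is an isomorphism.

By (T2), $W(X_\lambda)\cong M(S)\otimes M'(S')^\vee$, where $S$ and $S'$ are the two
projections of $X_\lambda$ to $G\times H$. This is $0$ unless both are twisted
diagonal. The remaining $\lambda$ correspond bijectively to the choices of
$S=\Delta(P,\psi,Q)$ and $S'=\Delta(P',\psi',Q)$ with
$X=\Delta(P,\psi\psi'^{-1},P')$. Multiply \eqref{eq:map} by $e\otimes e'^\ast$, and
decompose $M(S)$ and $M'(S')$ along the blocks of $C_H(Q)$. A term involving two
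different blocks has no nonzero $C_H(Q)$-coinvariants. We obtain an isomorphism of
$FN(\eta)$-modules
\[
W_H(\eta)\cong V_H,\qquad\text{where}\quad
V=\bigoplus_{[\omega,\omega']=\eta}M(\omega)\otimes M'(\omega')^\vee.
\]

The group $N(\eta)\times H$ permutes the displayed summands of the trivial source
module $V$. So the character of $V$ at $(g,h,g')$ is the sum of the terms
$\chi_\omega(g,h)\chi_{\omega'}(g'^{-1},h^{-1})$, those for summands that are not fixed
being $0$. Taking coinvariants commutes with reduction from $\OO$ to $F$ and preserves
summands of permutation modules. Hence the character of $V_H$ is the average over $H$
of the character of $V$, which is \eqref{eq:tensor}.

Finally, $[\omega,\omega']=\delta(P,e)$ means that $\omega=\omega'$ and
$\pi_1\omega=(P,e)$. The stabilizer of such a pair in $H$ is $C_H(Q)$, so
\eqref{eq:diagonal} follows from \eqref{eq:tensor} and \eqref{eq:ext}.
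\end{proof}

\begin{proposition}\label{prop:support}
Suppose that $\gamma\otimes_H\gamma^\circ=[A]$, and let $\Lambda_\gamma$ be the set of
pairs $\omega$ with $\chi_\omega\neq0$.
\begin{itemize}
\item[(a)] If $(P,e)$ belongs to $A$, then the pairs $\omega\in\Lambda_\gamma$ with
$\pi_1\omega=(P,e)$ form exactly one $H$-orbit, and they satisfy
$\chi_\omega\otimes_H\chi_\omega^\circ=[\K C_G(P)e]$.
\item[(b)] If $\omega\leq\omega'$ and $\omega'\in\Lambda_\gamma$, then
$\omega\in\Lambda_\gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Put $C=C_G(P)$ and $I=N_G(P,e)$. With $\omega_i$ as in Proposition
\ref{prop:tensor}, write $\chi_i=\chi_{\omega_i}$, $\mu_i=\mu_{\omega_i}$ and
$Y_i=N(\omega_i)$. Then
\begin{equation}\label{eq:sum}
\sum_i\chi_i\otimes_H\chi_i^\circ=[\K Ce].
\end{equation}

We first restrict \eqref{eq:sum} to $C\times C$. Write
$\mu_i=\sum_\xi\xi\times\mu_{i,\xi}$, where $\xi$ runs over $\Irr(\K Ce)$. Then
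$\sum_i(\mu_{i,\xi},\mu_{i,\xi'})$ is $1$ if $\xi=\xi'$ and is $0$ otherwise. So the
sets $S_i=\{\xi\mid\mu_{i,\xi}\neq0\}$ are disjoint and cover $\Irr(\K Ce)$, and the
tensor product of $\mu_i$ with $\mu_i^\circ$ is
$(g,g')\mapsto\sum_{\xi\in S_i}\xi(g)\xi(g'^{-1})$. This character is perfect by
\eqref{eq:perfect}. Hence the central idempotent
\[
\frac{1}{|C|}\sum_{g\in C}\sum_{\xi\in S_i}\xi(1)\xi(g^{-1})g
\]
lies in $\OO Ce$, and so it is $0$ or $e$. After renumbering, $S_1=\Irr(\K Ce)$ and
$\mu_i=0$ for $i>1$. In particular $I$ stabilizes the $H$-orbit of $\omega_1$, which
means that $p_1(Y_1)=I$.

Next we average \eqref{eq:sum} over the elements $(g,g)$ with $g\in I$. By
\eqref{eq:ext} this gives
\[
\sum_i\frac{(\chi_i,\chi_i)_{Y_i}}{|I:p_1(Y_i)|}=\dim_\K(\K Ce)^I=k,
\]
where $k$ is the number of $I$-orbits on $\Irr(\K Ce)$. Every $\xi$ lies under some
irreducible constituent of $\chi_1$, since $\mu_{1,\xi}\neq0$. By Clifford's theorem
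for $C\nor Y_1$, each constituent lies over only one $I$-orbit. Thus the term with
$i=1$ is already at least $k$. It follows that $\chi_i=0$ for $i>1$, and
\eqref{eq:sum} becomes the asserted equation.

(b) By induction on the index we may assume that there is a link
$(\omega,u,\omega')$. Let $b'$ be the idempotent of $\omega'$. Evaluating the equation
of (a) for $\omega'$ at $(1,1)$ shows that $\mu_{\omega'}(s)\neq0$ for some $s=(1,t)$.
By \eqref{eq:perfect}, $s$ is a $p'$-element. As $s$ centralizes the subgroup of
$\omega'$, Lemma \ref{lem:values} gives $\chi_\omega(usb')=\chi_{\omega'}(s)\neq0$.
\end{proof}

\section{Strong isotypies and $p$-permutation equivalences}

\begin{hypotheses}\label{hyp}
The blocks $A$ of $\OO G$ and $B$ of $\OO H$ have maximal Brauer pairs $(D,e_D)$ and
$(E,f_E)$, with subpairs $(P,e_P)$ and $(Q,f_Q)$ and with fusion systems $\mathcal{A}$
and $\mathcal{B}$. The map $\phi:E\to D$ is a group isomorphism that carries
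$\mathcal{B}$ onto $\mathcal{A}$. For $Q\leq E$ put
\[
\Delta_Q=\Delta(\phi(Q),\phi,Q),\qquad
\omega_Q=(\Delta_Q,e_{\phi(Q)}\otimes f_Q^\ast),\qquad Y_Q=N(\omega_Q).
\]
Put $\Omega=(D\times E,e_D\otimes f_E^\ast)$, and let $\Lambda$ be the set of
$G\times H$-conjugates of the pairs $\omega_Q$. Since the $\omega_Q$ are the subpairs
of $\omega_E$, the set $\Lambda$ consists of the pairs that can be conjugated into
$\omega_E$.
\end{hypotheses}

These hypotheses are in force from now on, except in Remark \ref{rem:all}. The
following is \cite[Definition 8.2]{Mc23} in our notation.

\begin{definition}\label{def:strong}
A \textit{strong isotypy} between $A$ and $B$, relative to the above data, is a family
$\chi_Q\in R_\K(Y_Q/\Delta_Q,e_{\phi(Q)}\otimes f_Q^\ast)$, $Q\leq E$, with the following
properties, in which $P=\phi(Q)$.
\begin{itemize}
\item[(1)] ${}^{(g,h)}\chi_Q=\chi_{Q'}$ whenever ${}^{(g,h)}\omega_Q=\omega_{Q'}$.
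\item[(2)] Suppose that $x=(u,v)$ and $\epsilon$ satisfy
\[
(\gp{x},\epsilon)\leq(N_{D\times E}(\Delta_Q),e_{N_D(P)}\otimes f_{N_E(Q)}^\ast)
\]
as Brauer pairs of $Y_Q$, and let $s\in C_{Y_Q}(x)_{p'}$.
\begin{itemize}
\item[(a)] If $u=\phi(v)$ then, with $Z'=C_{Y_Q\cap Y_{Q\gp{v}}}(x)$,
\[
\chi_Q(xs\epsilon)=
\bigl(\Ind_{Z'}^{C_{Y_Q}(x)}\Res_{Z'}^{Y_{Q\gp{v}}}\chi_{Q\gp{v}}\bigr)(s).
\]
\item[(b)] If $\chi_Q(xs\epsilon)\neq0$ then
$(\Delta_Q\gp{x},e_{P\gp{u}}\otimes f_{Q\gp{v}}^\ast)\in\Lambda$.
\end{itemize}
\item[(3)] $\chi_Q\otimes_H\chi_Q^\circ=[\K C_G(P)e_P]$ and
$\chi_Q^\circ\otimes_G\chi_Q=[\K C_H(Q)f_Q]$, as virtual characters of
$N(\delta(P,e_P))$ and $N(\delta(Q,f_Q))$ respectively.
\end{itemize}
\end{definition}

In \cite{Mc23} the pair $(\gp{x},\epsilon)$ in (2) is also required to belong to
$e_P\otimes f_Q^\ast$; this follows from the displayed inclusion. Part (a) of the next
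lemma shows that $Y_Q$ projects onto $N_G(P,e_P)$ and $N_H(Q,f_Q)$, so that the
extended tensor products in (3) are defined on exactly the stated groups.

\begin{lemma}\label{lem:fusion}
\begin{itemize}
\item[(a)] Two members of $\Lambda$ with the same image under $\pi_1$ are
$H$-conjugate. Two members with the same image under $\pi_2$ are $G$-conjugate.
\item[(b)] If $\omega\in\Lambda$ and $\omega\nor\omega'$, then some $y\in G\times H$
satisfies ${}^y\omega'\leq\Omega$ and ${}^y\omega=\omega_Q$ for some $Q\leq E$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By symmetry it suffices to treat $\pi_1$. After conjugating both pairs by one
element of $G\times H$, and then the second by an element of $H$, we may assume that
they are $\omega_Q$ and ${}^{(g,1)}\omega_{Q'}$. Then $c_g:\phi(Q')\to\phi(Q)$ is an
isomorphism in $\mathcal{A}$. So $\phi^{-1}c_g\phi=c_h$ on $Q'$ for some $h$ with
${}^h(Q',f_{Q'})=(Q,f_Q)$, and therefore ${}^{(g,h)}\omega_{Q'}=\omega_Q$.

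(b) The pair $\omega'=(R',b')$ belongs to $A\otimes B^\ast$, so we may assume that
$\omega'\leq\Omega$. Write $\pi_1\omega=(P_1,e_{P_1})$ and $\pi_2\omega=(Q,f_Q)$. Since
$p_2(R')\leq N_E(Q)$, by (F1) we may assume after a further conjugation by $H$ that
$Q$ is fully normalized. Then so is $P=\phi(Q)$. By (a), ${}^{(g,1)}\omega=\omega_Q$ for
some $g\in G$, and $c_g:P_1\to P$ is an isomorphism in $\mathcal{A}$. If $(u,v)\in R'$
then $({}^gu,v)$ normalizes $\Delta_Q$, so ${}^gu$ acts on $P$ in the same way as
$\phi(v)\in N_D(P)$. By (F2), $c_g$ extends to a morphism on $p_1(R')$. In other words,
some $g'\in gC_G(P_1)$ satisfies ${}^{g'}\pi_1\omega'\leq(D,e_D)$. Take $y=(g',1)$.
\end{proof}

\begin{lemma}\label{lem:translate}
The map $(\chi_\omega)\mapsto(\chi_{\omega_Q})_{Q\leq E}$ is a bijection from the coherent
tuples for $G\times H$ that vanish outside $\Lambda$ to the families that satisfy (1)
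and (2) of Definition \ref{def:strong}.
\end{lemma}

\begin{proof}
Condition (1) says precisely that the family extends to a tuple vanishing outside
$\Lambda$, and the extension is unique. We show that this tuple is coherent if and
only if (2) holds.

Call a link \textit{standard} if it has the form $(\omega_Q,x,\omega')$ with
$\omega'\leq\Omega$. There is one for each $x=(u,v)\in N_{D\times E}(\Delta_Q)$, namely the
one in which $\omega'$ is the pair displayed in (2b). By Lemma \ref{lem:epsilon}, the
idempotent $\epsilon$ of this link is the idempotent $\epsilon$ in (2). So (2a) is
\eqref{C} for the standard links with $\omega'\leq\omega_E$, and (2b) is \eqref{C} for
the standard links with $\omega'\notin\Lambda$. Thus coherence implies (2).

Conversely, assume (2) and let $(\omega,x,\omega')$ be any link. Condition \eqref{C} is
invariant under conjugation. If $\omega'\in\Lambda$, we can conjugate $\omega'$ into
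$\omega_E$ and obtain a standard link of the first kind. If $\omega\in\Lambda$ and
$\omega'\notin\Lambda$, Lemma \ref{lem:fusion}(b) conjugates the link to a standard link
of the second kind. If neither pair lies in $\Lambda$, both sides of \eqref{C} are
$0$.
\end{proof}

\begin{lemma}\label{lem:maximal}
Let $\gamma\in T^\Delta(A,B)$. Then $\omega_E$ is a maximal $\gamma$-Brauer pair if and
only if $\chi_{\gamma,\omega_E}\neq0$.
\end{lemma}

\begin{proof}
Let $M$ be a constituent of $\gamma$. If $M(R,b)\neq0$, then $R$ is twisted diagonal and
$(R,b)$ belongs to $A\otimes B^\ast$, so $|R|\leq|E|$. Hence no $\gamma$-Brauer pair
properly contains $\omega_E$. Moreover, by (T3), $M(\omega_E)$ is a projective
$F[Y_E/\Delta_E]$-module, possibly $0$. By (T4), $\gamma(\omega_E)$ is nonzero if and only
if its character is.
\end{proof}

\begin{theorem}\label{thm:main}
Under Hypotheses \ref{hyp}, the map $\gamma\mapsto(\chi_{\gamma,\omega_Q})_{Q\leq E}$ is a
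bijection from the set of $p$-permutation equivalences $\gamma\in T^\Delta(A,B)$ that
have $\omega_E$ as a maximal $\gamma$-Brauer pair to the set of strong isotypies between
$A$ and $B$ relative to $(D,e_D)$, $(E,f_E)$ and $\phi$.
\end{theorem}

\begin{proof}
Let $\gamma$ be such an equivalence. By Lemma \ref{lem:maximal} and Proposition
\ref{prop:support}(b), $\Lambda\subseteq\Lambda_\gamma$. Any $\omega\in\Lambda_\gamma$ has a
conjugate whose image under $\pi_1$ is $\pi_1\omega_Q$ for some $Q$. By Proposition
\ref{prop:support}(a) that conjugate is $H$-conjugate to $\omega_Q$. Hence
$\Lambda_\gamma=\Lambda$. By Theorem \ref{thm:coherence} and Lemma \ref{lem:translate}, the
family $(\chi_{\gamma,\omega_Q})$ satisfies (1) and (2) and determines $\gamma$. It
satisfies (3) by Proposition \ref{prop:support}(a) and its mirror image. So the map is
well defined and injective.

Now let $(\chi_Q)$ be a strong isotypy. By Lemma \ref{lem:translate} and Theorem
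\ref{thm:coherence}, there is an element $\gamma\in T(G\times H)$ whose tuple vanishes
outside $\Lambda$ and has $\chi_{\gamma,\omega_Q}=\chi_Q$. Its constituents have twisted
diagonal vertices, by the last assertion of that theorem. Its component in
$A\otimes B^\ast$ has the same tuple as $\gamma$, and so equals $\gamma$. Thus
$\gamma\in T^\Delta(A,B)$. Condition (3) implies $\chi_E\neq0$, so $\omega_E$ is a maximal
$\gamma$-Brauer pair by Lemma \ref{lem:maximal}.

It remains to compare the tuples of $\gamma\otimes_H\gamma^\circ$ and $[A]$. If
$\omega,\omega'\in\Lambda$ and $\pi_2\omega=\pi_2\omega'$, then $\omega'={}^{(g,1)}\omega$ for
some $g$ by Lemma \ref{lem:fusion}(a), and so
$[\omega,\omega']={}^{(1,g)}\delta(\pi_1\omega)$. By \eqref{eq:tensor}, the tuple of
$\gamma\otimes_H\gamma^\circ$ therefore vanishes except at the conjugates of the pairs
$\delta(P,e_P)$ with $P\leq D$, as does the tuple of $[A]$. At $\delta(P,e_P)$, where
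$P=\phi(Q)$, Lemma \ref{lem:fusion}(a) reduces the sum \eqref{eq:diagonal} to the single
term $\chi_Q\otimes_H\chi_Q^\circ$, which is $[\K C_G(P)e_P]$ by (3). The two tuples agree,
so $\gamma\otimes_H\gamma^\circ=[A]$ by Theorem \ref{thm:coherence}. By symmetry
$\gamma^\circ\otimes_G\gamma=[B]$.
\end{proof}

\begin{remark}\label{rem:all}
Every $p$-permutation equivalence $\gamma$ is covered by the theorem for a suitable
choice of data. This is known from \cite[Theorems 10.11, 11.2]{BP}, and it also follows
from Proposition \ref{prop:support}. Given a maximal pair $(D,e_D)$ of $A$, part (a)
provides a pair $\omega_E=(\Delta(D,\phi,E),e_D\otimes f_E^\ast)$ in $\Lambda_\gamma$.
Together with the mirror statement, this shows that the defect groups of $A$ and $B$
have the same order, so $(E,f_E)$ is maximal. By (b), all subpairs $\omega_Q$ lie in
$\Lambda_\gamma$. If ${}^g\pi_1\omega_Q=\pi_1\omega_{Q'}$, then ${}^{(g,1)}\omega_Q$ and
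$\omega_{Q'}$ are $H$-conjugate by (a), which says that $\phi^{-1}c_g\phi:Q\to Q'$ lies in
$\mathcal{B}$. The converse is symmetric, so Hypotheses \ref{hyp} hold, and Lemma
\ref{lem:maximal} applies to $\omega_E$.
\end{remark}

\section{Connection with isotypies}

Let $\mu$ be a class function on a group $C_1\times C_2$ and $\theta$ a class function on
$C_2$. We write
$(\mu\otimes\theta)(g)=|C_2|^{-1}\sum_{h\in C_2}\mu(g,h)\theta(h)$. For a $p$-element
$v\in C_2$ and a block idempotent $f$ of $\OO C_{C_2}(v)$, the generalized decomposition
map $d^{v,f}$ sends $\theta$ to the class function on $C_{C_2}(v)$ with value
$\theta(vtf)$ at each $p'$-element $t$ and value $0$ elsewhere. This function lies in
the $\K$-span of the characters in $f$. The following is \cite[Definition 15.3]{BP},
which is also the definition used in \cite{Mc23}.

\begin{definition}
An \textit{isotypy} between $A$ and $B$ is a family of perfect virtual characters
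$\mu_Q\in R_\K(C_G(P)\times C_H(Q),e_P\otimes f_Q^\ast)$, where $Q\leq E$ and $P=\phi(Q)$,
such that $\mu_Q\otimes-$ is an isometry from $R_\K(C_H(Q),f_Q)$ onto $R_\K(C_G(P),e_P)$
and the following hold.
\begin{itemize}
\item[(1)] If ${}^{(g,h)}\omega_Q\leq\omega_E$ then ${}^{(g,h)}\mu_Q=\mu_{{}^hQ}$.
\item[(2)] If $v\in C_E(Q)$, $u=\phi(v)$, and $\theta\in R_\K(C_H(Q),f_Q)$, then
\begin{equation}\label{eq:compat}
d^{u,e_{P\gp{u}}}(\mu_Q\otimes\theta)=\mu_{Q\gp{v}}\otimes d^{v,f_{Q\gp{v}}}(\theta).
\end{equation}
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:isotypy}
If $(\chi_Q)$ is a strong isotypy, then the restrictions $\mu_Q$ of the $\chi_Q$ to the
groups $C_G(\phi(Q))\times C_H(Q)$ form an isotypy.
\end{theorem}

\begin{proof}
Let $\gamma$ be the equivalence given by Theorem \ref{thm:main}, so that
$\Lambda_\gamma=\Lambda$. Each $\mu_Q$ is perfect by \eqref{eq:perfect}. Restricting
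condition (3) of Definition \ref{def:strong} to centralizers shows that
$\mu_Q\otimes-$ and its adjoint $\mu_Q^\circ\otimes-$ are mutually inverse, so they are
isometries. Property (1) follows from condition (1) of that definition.

For (2), put $P'=P\gp{u}$, $Q'=Q\gp{v}$, $C=C_H(Q)$ and $C'=C_H(Q')$. Both sides of
\eqref{eq:compat} vanish outside $C_G(P')_{p'}$, the right side because $\mu_{Q'}$ is
perfect. Let $s\in C_G(P')_{p'}$. Factoring each element of $C$ into its $p$-part $w$
and its $p'$-part $t$, we can write the left side at $s$ as
\[
\frac{1}{|C|}\sum_{(w,f)}\ \sum_{t\in C_C(w)_{p'}}
\chi_Q\bigl((u,w)(s,t)(e_{P'}\otimes f^\ast)\bigr)\,\theta(wt),
\]
where $w$ runs over the $p$-elements of $C$ and $f$ over the block idempotents of
$\OO C_C(w)$. By Lemma \ref{lem:values}, $(w,f)$ contributes only if
$\omega'=(\Delta_Q\gp{(u,w)},e_{P'}\otimes f^\ast)$ lies in $\Lambda$. In that case
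$\pi_1\omega'=\pi_1\omega_{Q'}$, so $\omega'={}^{(1,h)}\omega_{Q'}$ for some $h\in H$ by
Lemma \ref{lem:fusion}(a). Comparing the elements of the two subgroups that lie over $P$
and over $u$, we see that $h\in C$ and $(w,f)={}^h(v,f_{Q'})$. There are $|C:C'|$ such
conjugates and they contribute equally. Applying Lemma \ref{lem:values} at
$(w,f)=(v,f_{Q'})$, we find that the sum equals
\[
\frac{1}{|C'|}\sum_{t\in C'_{p'}}\mu_{Q'}(s,t)\theta(vt)
=\sum_f\bigl(\mu_{Q'}\otimes d^{v,f}(\theta)\bigr)(s),
\]
where $f$ now runs over the block idempotents of $\OO C'$. Only $f=f_{Q'}$ contributes,
because $\mu_{Q'}$ lies in the block $e_{P'}\otimes f_{Q'}^\ast$. This proves
\eqref{eq:compat}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} J.~L. Alperin and M. Brou\'e, Local methods in block theory,
\textit{Ann. of Math.} 110 (1979), 143--157.

\bibitem{AKO} M. Aschbacher, R. Kessar and B. Oliver, \textit{Fusion Systems in Algebra
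and Topology}, Cambridge University Press, 2011.

\bibitem{BC} R. Boltje and R. Carman, The orthogonal unit group of the trivial source
ring, preprint, 2022.

\bibitem{BD} R. Boltje and S. Danz, A ghost ring for the left-free double Burnside ring
and an application to fusion systems, arXiv:1104.2244.

\bibitem{BP} R. Boltje and P. Perepelitsky, $p$-permutation equivalences between blocks
of group algebras, arXiv:2007.09253.

\bibitem{BX} R. Boltje and B. Xu, On $p$-permutation equivalences: between Rickard
equivalences and isotypies, \textit{Trans. Amer. Math. Soc.} 360 (2008), 5067--5087.

\bibitem{BY} S. Bouc and D. Y{\i}lmaz, Diagonal $p$-permutation functors,
semisimplicity, and functorial equivalence of blocks, \textit{Adv. Math.} 411 (2022),
108799.

\bibitem{Br85} M. Brou\'e, On Scott modules and $p$-permutation modules: an approach
through the Brauer morphism, \textit{Proc. Amer. Math. Soc.} 93 (1985), 401--408.

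\bibitem{Br90} M. Brou\'e, Isom\'etries parfaites, types de blocs, cat\'egories
d\'eriv\'ees, \textit{Ast\'erisque} 181--182 (1990), 61--92.

\bibitem{Go} D. Gorenstein, \textit{Finite Groups}, Harper and Row, 1968.

\bibitem{Mc23} J.~R. McHugh, Coherence conditions for the characters of trivial source
modules and strong isotypies, arXiv:2310.10880.

\bibitem{Mc25} J.~R. McHugh, Isotypic blocks of finite group algebras that are not
$p$-permutation equivalent, arXiv:2506.03446.

\bibitem{Na} G. Navarro, \textit{Characters and Blocks of Finite Groups}, Cambridge
University Press, 1998.

\bibitem{Ri} J. Rickard, Splendid equivalences: derived categories and permutation
modules, \textit{Proc. London Math. Soc.} 72 (1996), 331--358.

\bibitem{Se} J.-P. Serre, \textit{Linear Representations of Finite Groups}, Springer,
1977.

\end{thebibliography}

\end{document}
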